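\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Parabolic partial data without Carleman inequalities]{Stable determination of a time-dependent potential in the heat equation from a partial Dirichlet-to-Neumann map. A proof without Carleman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with better exponents, of the stability estimates of Choulli and Kian for a bounded time-dependent potential in the heat equation, from a full or a partial Dirichlet-to-Neumann map. The special solutions are obtained by solving the forward problem with explicit Dirichlet data, cut off to the accessible part of the boundary. One energy inequality, whose weight vanishes where the data have been cut, shows that the resulting error is small. No Carleman inequality with boundary terms and no Hahn--Banach argument is needed, and the analytic continuation step reduces to the maximum modulus principle in a square.
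\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T>0$ and $\Omega\subset\R^n$, $n\ge2$, is a bounded domain whose boundary $\Gamma$ is of class $C^2$, with outward unit normal $\nu$. We write $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. To $q\in L^\infty(Q)$ we attach the initial boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
(\pd_t-\Delta+q)u=0&\text{in } Q,\\
u(\cdot,0)=0&\text{in }\Omega,\\
u=g&\text{on }\Sigma.
\end{array}\right.
\end{equation}
We use the spaces $H^{r,s}$ of \cite{LM}, with $r$ derivatives in space and $s$ in time, and $H^{-\frac12,-\frac14}(\Sigma)$ is the dual of $H^{\frac12,\frac14}(\Sigma)$. For $g$ in this dual, \eqref{ibvp} has a transposition solution $u_{q,g}$, and the Dirichlet-to-Neumann (DtN) map is $\Lambda_q:g\mapsto\pd_\nu u_{q,g}$. The difference of two DtN maps is bounded from $H^{-\frac12,-\frac14}(\Sigma)$ to $H^{\frac12,\frac14}(\Sigma)$ (see Section \ref{s2}), and $\norm{\Lambda_q-\Lambda_{\widetilde q}}$ is the corresponding norm.

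\smallskip
Given $\omega_0\in\mathbb S^{n-1}$, let $\mathcal U_\pm$ be neighborhoods in $\Gamma$ of the two faces
\begin{equation}\label{faces}
\Gamma_\pm=\{x\in\Gamma;\ \pm\nu(x)\cdot\omega_0\ge0\},
\end{equation}
and put $\mathcal V_+=\mathcal U_+\times[0,T]$, $\mathcal V_-=\mathcal U_-\times(0,T)$. The partial DtN map $\widehat\Lambda_q$ sends $g$, supported in $\mathcal V_+$, to $(\Lambda_qg)_{|\mathcal V_-}$. In $\norm{\widehat\Lambda_q-\widehat\Lambda_{\widetilde q}}$, inputs are measured in $H^{-\frac12,-\frac14}(\Sigma)$ and outputs in $H^{\frac12,\frac14}(\mathcal V_-)$. The right-hand sides below are extended by continuity to all $\gamma\ge0$, with values in $[0,\infty]$.

\begin{Thm}\label{full}
For every $m>0$ there is $C=C(m,Q)$ such that, if $\norm{q}_{L^\infty(Q)},\norm{\widetilde q}_{L^\infty(Q)}\le m$ and $0<s\le\frac1{2(n+5)}$, then
\[
\norm{q-\widetilde q}_{H^{-1}(Q)}\le C\left(\gamma+|\ln\gamma|^{-s}\right),\qquad \gamma=\norm{\Lambda_q-\Lambda_{\widetilde q}}.
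\]
\end{Thm}

\begin{Thm}\label{partial}
For every $m>0$ there is $C=C(m,Q,\mathcal V_\pm)$ such that, if $\norm{q}_{L^\infty(Q)},\norm{\widetilde q}_{L^\infty(Q)}\le m$ and $0<s\le1$, then
\[
\norm{q-\widetilde q}_{H^{-1}(Q)}\le C\left(\gamma+\bigl|\ln|\ln\gamma|\bigr|^{-s}\right),\qquad \gamma=\norm{\widehat\Lambda_q-\widehat\Lambda_{\widetilde q}}.
\]
\end{Thm}

These estimates are due to Choulli and Kian \cite[Theorems 1.1 and 1.2]{CK}, who obtained the first for exponents smaller than $\frac1{4(n+3)}$ and the second, their main result, for some $s\in(0,\frac12)$. The faces are written in \cite{CK} with strict inequalities, but the proof there starts from the requirement that $\mathcal U_\pm$ contain enlarged faces for all directions near $\omega_0$. This is equivalent to our convention \eqref{faces}. The application to semilinear equations in \cite{CK} is deduced from the first estimate, and we do not return to it.

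\smallskip
The central step is the construction of so-called CGO solutions, which are close to $e^{\pm(\rho\omega\cdot x+\rho^2t)}$ times a given amplitude and vanish on the inaccessible part of $\Sigma$. In \cite{CK} this follows the elliptic model of \cite{BU,KSU}. A Carleman inequality with boundary terms is proved first. The Hahn--Banach theorem then gives solutions in $L^2(Q)$, and a trace theory in spaces of negative order is developed to handle them. Finally, the Fourier transform of $q-\widetilde q$ is continued from a cone by the propagation of smallness theorem of \cite{AEWZ}. Carleman inequalities with boundary terms are also the tool used to restrict the data in the later works \cite{SV,Bu,ZDJ,Z}, which treat convection terms or manifolds.

\smallskip
We proceed in the opposite order: we prescribe Dirichlet data with the right support, solve \eqref{ibvp}, and estimate the solution. Conjugation by the exponential produces a convection-diffusion equation with large velocity $-2\rho\omega$, and the inaccessible part of $\Gamma$ lies where this flow leaves $\Omega$. Changing the data there should only affect a thin layer. Theorem \ref{energy} confirms this by an integration by parts against a weight that vanishes on the inaccessible part. This replaces the Carleman inequality and the Hahn--Banach argument. Since our solutions belong to $H^{2,1}(Q)$, it also removes the need for generalized traces. The theorem of \cite{AEWZ} is replaced by the elementary Lemma \ref{square}.

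\smallskip
The closest earlier idea is Feizmohammadi's observation \cite[Proposition 4.1]{F} that remainders of parabolic CGO solutions can be bounded by energy estimates. He works with full data, and in that case our construction is a variant of his. Buisson \cite{Bu} combines that method with a Carleman inequality to restrict the Neumann data. What we add is that a degenerate weight makes the energy estimate alone sufficient to restrict both the Dirichlet and the Neumann data. Weights adapted to the flow and to the boundary layer are classical for convection-dominated problems; see \cite{Ba,Li} for this theory and \cite{BNO} for a use in data assimilation. We keep from \cite{CK} the phase, the form of the amplitudes and the reduction to the Fourier transform. That scheme goes back to \cite{SU,A,I} and, for stability with partial data, to \cite{HW}.

\smallskip
Section \ref{s2} recalls standard facts on the IBVP. The energy inequality is proved in Section \ref{s3} and applied to CGO solutions in Section \ref{s4}. Section \ref{s5} contains the proofs of the two theorems.

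\section{The IBVP and an integral identity}\label{s2}

We use two textbook results. First, for $q\in L^\infty(Q)$ and $f\in L^2(Q)$, the equation $(\pd_t-\Delta+q)y=f$ has a unique solution $y\in H^{2,1}(Q)$ vanishing on $\Sigma$ and at $t=0$, and $y$ depends continuously on $f$ \cite[Theorem 1.43]{Ch}. Second, $\pd_\nu:H^{2,1}(Q)\to H^{\frac12,\frac14}(\Sigma)$ is bounded \cite[Chapter 4, Theorem 2.1]{LM}. We also have Green's formula: if $y,z\in H^{2,1}(Q)$ and $y(\cdot,0)=z(\cdot,T)=0$, then
\begin{equation}\label{green}
\int_Q\bigl[z(\pd_t-\Delta+q)y-y(-\pd_t-\Delta+q)z\bigr]dxdt=\int_\Sigma(y\pd_\nu z-z\pd_\nu y)\,d\sigma dt.
\end{equation}

By definition, $u_{q,g}$ is the element of $L^2(Q)$ such that $\int_Qu_{q,g}(-\pd_t-\Delta+q)z\,dxdt=-\langle g,\pd_\nu z\rangle$ for all $z\in H^{2,1}(Q)$ vanishing on $\Sigma$ and at $t=T$. The two results above show that it exists, is unique and depends continuously on $g$. By \eqref{green}, any $H^{2,1}$ solution of \eqref{ibvp} equals $u_{q,g}$. For the same reason, $y=u_{q,g}-u_{\widetilde q,g}$ is the $H^{2,1}$ solution of
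\begin{equation}\label{diff}
(\pd_t-\Delta+\widetilde q)y=-(q-\widetilde q)u_{q,g},\qquad y_{|\Sigma}=0,\quad y(\cdot,0)=0.
\end{equation}
As $(\Lambda_q-\Lambda_{\widetilde q})g=\pd_\nu y$, the norms in Theorems \ref{full} and \ref{partial} are finite.

\begin{prop}\label{identity}
Let $u_\pm\in H^{2,1}(Q)$ satisfy
\begin{equation}\label{pair}
(\pd_t-\Delta+q)u_+=0,\qquad(-\pd_t-\Delta+\widetilde q)u_-=0,\qquad u_+(\cdot,0)=u_-(\cdot,T)=0,
\end{equation}
and assume that their traces $g_\pm$ on $\Sigma$ are supported in $\mathcal U_\pm\times[0,T]$. Then, with $C=C(Q)$,
\[
\left|\int_Q(q-\widetilde q)u_+u_-\,dxdt\right|\le C\norm{\widehat\Lambda_q-\widehat\Lambda_{\widetilde q}}\,\norm{g_+}_{L^2(\Sigma)}\norm{g_-}_{L^2(\Sigma)}.
\]
\end{prop}

\begin{proof}
Take $g=g_+$ in \eqref{diff}. Formula \eqref{green}, with the potential $\widetilde q$ and $z=u_-$, gives
\[
\int_Q(q-\widetilde q)u_+u_-\,dxdt=\int_\Sigma g_-\pd_\nu y\,d\sigma dt=\int_{\mathcal V_-}g_-(\widehat\Lambda_q-\widehat\Lambda_{\widetilde q})g_+\,d\sigma dt.
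\]
It remains to use the embeddings $L^2(\Sigma)\subset H^{-\frac12,-\frac14}(\Sigma)$ and $H^{\frac12,\frac14}(\mathcal V_-)\subset L^2(\mathcal V_-)$.
\end{proof}

\section{A weighted energy inequality}\label{s3}

For $\omega\in\mathbb S^{n-1}$ and $\rho>0$, put
\[
\psi(x,t)=e^{\rho\omega\cdot x+\rho^2t},\qquad P=\pd_t-\Delta-2\rho\,\omega\cdot\nabla,
\]
so that $(\pd_t-\Delta)(\psi w)=\psi Pw$.

\begin{Thm}\label{energy}
Let $m>0$ and let $K$ be a compact, possibly empty, subset of $\Gamma\setminus\Gamma_+$. There are $\delta>0$, $\rho_0\ge1$ and $C>0$, depending only on $\Omega$, $\omega_0$, $K$ and $m$, with the following property. If $|\omega-\omega_0|\le\delta$, $\rho\ge\rho_0$, $\norm q_{L^\infty(Q)}\le m$, and if $w\in H^{2,1}(Q)$ vanishes at $t=0$ and on $(\Gamma\setminus K)\times(0,T)$, then
\begin{equation}\label{main}
\norm w_{L^2(Q)}\le C\left(\rho^{-1}\norm{(P+q)w}_{L^2(Q)}+\rho^{-\frac12}\norm w_{L^2(\Sigma)}\right).
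\end{equation}
\end{Thm}

We first construct the weight.

\begin{lem}\label{weight}
There is $\mu\in C^2(\overline\Omega)$ such that $\mu=0$ on $K$, while $\mu\ge0$ and $\omega_0\cdot\nabla\mu>0$ on $\overline\Omega$.
\end{lem}

\begin{proof}
Let $d\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal near $\Gamma$ to the distance to $\Gamma$, which is $C^2$ there \cite[Lemma 14.16]{GT}. Thus $d=0$ and $\nabla d=-\nu$ on $\Gamma$. The compact sets $K$ and $\Gamma_+$ are disjoint, so there is a nonnegative $\phi\in C^\infty(\R^n)$ with $\phi=0$ on $K$ and $\phi>0$ on $\Gamma_+$. Then $h=d+\phi$ is nonnegative and vanishes on $K$.

If $h(x)=0$, then $x\in\Gamma\setminus\Gamma_+$ and $x$ is a minimum point of $\phi$, so $\omega_0\cdot\nabla h(x)=-\omega_0\cdot\nu(x)>0$. Hence $h$ has a positive lower bound on the compact set $\{x\in\overline\Omega;\ \omega_0\cdot\nabla h(x)\le0\}$. It follows that $\omega_0\cdot\nabla h+\lambda h>0$ on $\overline\Omega$ for $\lambda$ large, and we take $\mu=e^{\lambda\omega_0\cdot x}h$.
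\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Multiply $\mu$ by a constant so that $\omega_0\cdot\nabla\mu\ge2$. Let $M\ge1$ be a bound for $\mu$, $|\nabla\mu|$ and $|\Delta\mu|$, and set $\delta=1/M$, $\rho_0=M(1+2m)$. Then $\omega\cdot\nabla\mu\ge1$ whenever $|\omega-\omega_0|\le\delta$.

With $f=(P+q)w$, we have
\begin{equation}\label{sub}
P|w|^2=2\,\mathrm{Re}(\overline wPw)-2|\nabla w|^2\le2|f||w|+2m|w|^2.
\end{equation}
On the other hand, integration by parts and $w(\cdot,0)=0$ give
\begin{align*}
\int_Q\mu P|w|^2dxdt={}&\int_\Omega\mu|w(\cdot,T)|^2dx+\int_Q(2\rho\,\omega\cdot\nabla\mu-\Delta\mu)|w|^2dxdt+\int_\Sigma|w|^2\pd_\nu\mu\,d\sigma dt\\
&-2\,\mathrm{Re}\int_\Sigma\mu\overline w\,\bigl(\pd_\nu w+\rho(\omega\cdot\nu)w\bigr)\,d\sigma dt.
\end{align*}
The last integral is zero, because $\mu$ vanishes on $K$ and $w$ vanishes on the rest of $\Gamma$. Dropping the nonnegative term at $t=T$ and using \eqref{sub}, we get
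\[
(2\rho-\rho_0)\norm w_{L^2(Q)}^2\le2M\norm f_{L^2(Q)}\norm w_{L^2(Q)}+M\norm w_{L^2(\Sigma)}^2.
\]
Since $2\rho-\rho_0\ge\rho$ and $2M\norm f\norm w\le\frac\rho2\norm w^2+\frac{2M^2}\rho\norm f^2$, this proves \eqref{main}.
\end{proof}

\section{CGO solutions with explicit lateral data}\label{s4}

From now on $q$ and $\widetilde q$ are bounded by $m$, and constants depend only on $m$, $Q$, $\mathcal U_\pm$ and the fixed direction $\omega_0$. For $\zeta=(\xi,\tau)\in\R^n\times\R$, we write $e_\zeta(x,t)=e^{-i(\xi\cdot x+\tau t)}$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{\frac12}$.

\begin{Thm}\label{cgo}
There are $\delta>0$, $\rho_0\ge1$ and $C>0$ such that, whenever $|\omega-\omega_0|\le\delta$, $\xi\cdot\omega=0$ and $\rho\ge\rho_0$, the equations \eqref{pair} have solutions in $H^{2,1}(Q)$ of the form
\[
u_+=\psi(e_\zeta+r_+),\qquad u_-=\psi^{-1}(1+r_-),
\]
with
\[
\norm{r_+}_{L^2(Q)}\le C\langle\zeta\rangle^2\rho^{-\frac12},\qquad\norm{r_-}_{L^2(Q)}\le C\rho^{-\frac12}.
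\]
Their traces $g_\pm$ on $\Sigma$ are supported in $\mathcal U_\pm\times[0,T]$ and satisfy $|g_\pm|\le\psi^{\pm1}$.
\end{Thm}

\begin{proof}
Fix $\chi\in C_0^\infty(\R^n;[0,1])$ equal to $1$ on an open set $O\supset\Gamma_+$ and such that $\mathrm{supp}(\chi)\cap\Gamma\subset\mathcal U_+$. Let $\delta$ and $\rho_0$ be given by Theorem \ref{energy} for $K=\Gamma\setminus O$. Put $a=(1-e^{-\rho t})e_\zeta$, and let $u_+$ be the solution of \eqref{ibvp} with data
\[
g_+=\chi\psi a.
\]
The function $\chi\psi a$ is smooth on $\overline Q$ and vanishes at $t=0$. Subtracting it, we see from Section \ref{s2} that $u_+\in H^{2,1}(Q)$.

Consider $w=\psi^{-1}u_+-a$. It vanishes at $t=0$. On $\Sigma$ it equals $(\chi-1)a$, which is bounded by $1$ and vanishes for $x\notin K$. Since $(P+q)(\psi^{-1}u_+)=0$ and $\omega\cdot\nabla a=0$,
\[
(P+q)w=-(\pd_t-\Delta+q)a=-\rho e^{-\rho t}e_\zeta-(|\xi|^2-i\tau+q)a.
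\]
As $\norm{e^{-\rho t}}_{L^2(Q)}\le C\rho^{-\frac12}$, the right-hand side has norm at most $C(\rho^{\frac12}+\langle\zeta\rangle^2)$ in $L^2(Q)$. So \eqref{main} gives $\norm w_{L^2(Q)}\le C\langle\zeta\rangle^2\rho^{-\frac12}$, and the same bound holds for $r_+=w-e^{-\rho t}e_\zeta$.

Now repeat the construction with $-\omega_0$, $-\omega$, $\mathcal U_-$, $\widetilde q(x,T-t)$ and $0$ in place of $\omega_0$, $\omega$, $\mathcal U_+$, $q$ and $\zeta$, decreasing $\delta$ and increasing $\rho_0$ if necessary. This yields a solution $v=e^{-\rho\omega\cdot x+\rho^2t}(1+r)$, and $u_-(x,t)=e^{-\rho^2T}v(x,T-t)$ has the required properties.
\end{proof}

\section{Proofs of the stability estimates}\label{s5}

Let $p=q-\widetilde q$, extended by zero outside $Q$, and $\widehat p(\zeta)=\int_Qpe_\zeta\,dxdt$. We have $\norm p_{H^{-1}(Q)}^2\le C\int_{\R^{n+1}}\langle\zeta\rangle^{-2}|\widehat p(\zeta)|^2d\zeta$. Splitting this integral at $|\zeta|=R$, and using Plancherel's formula on the outer part, we find
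\begin{equation}\label{split}
\norm p_{H^{-1}(Q)}\le C\Bigl(R^{\frac{n-1}2}\max_{|\zeta|\le R}|\widehat p(\zeta)|+R^{-1}\Bigr),\qquad R\ge1.
\end{equation}

Since $\norm p_{H^{-1}(Q)}\le C$, both theorems are trivial when $\gamma$ exceeds a fixed positive constant. We may therefore assume that $\gamma$ is as small as needed, and it is then enough to treat the largest value of $s$. Below, $\gamma$ may be any small positive upper bound for the operator norm. The case of norm zero thus follows by letting $\gamma\to0$.

\begin{lem}\label{cone}
Assume that $\norm{\widehat\Lambda_q-\widehat\Lambda_{\widetilde q}}\le\gamma$, with $\gamma>0$ small enough, and let $\delta$ be as in Theorem \ref{cgo}. If $\zeta=(\xi,\tau)$ and $\xi\cdot\omega=0$ for some $\omega\in\mathbb S^{n-1}$ with $|\omega-\omega_0|\le\delta$, then
\begin{equation}\label{fourier}
|\widehat p(\zeta)|\le C\langle\zeta\rangle^2|\ln\gamma|^{-\frac14}.
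\end{equation}
\end{lem}

\begin{proof}
The solutions of Theorem \ref{cgo} satisfy $u_+u_-=e_\zeta+r_++e_\zeta r_-+r_+r_-$, and $|g_\pm|\le e^{b\rho^2}$ with $b=T+\max_{\overline\Omega}|x|$. By Proposition \ref{identity} and the Cauchy--Schwarz inequality,
\[
|\widehat p(\zeta)|\le C\bigl(\langle\zeta\rangle^2\rho^{-\frac12}+\gamma e^{2b\rho^2}\bigr),\qquad\rho\ge\rho_0.
\]
For small $\gamma$ we may take $\rho^2=|\ln\gamma|/(4b)$. Then $\gamma e^{2b\rho^2}=\gamma^{\frac12}$, and \eqref{fourier} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
With $\mathcal U_\pm=\Gamma$, Lemma \ref{cone} applies to every $\omega_0$, and finitely many of the corresponding caps cover $\mathbb S^{n-1}$. As $n\ge2$, every $\xi$ is orthogonal to some unit vector, so \eqref{fourier} holds for all $\zeta$. Hence \eqref{split} gives
\[
\norm p_{H^{-1}(Q)}\le C\bigl(R^{\frac{n+3}2}|\ln\gamma|^{-\frac14}+R^{-1}\bigr),
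\]
and we take $R=|\ln\gamma|^{\frac1{2(n+5)}}$.
\end{proof}

For partial data we use a special case of the two-constants theorem, proved by Lindel\"of's classical device of multiplying rotated copies of a function.

\begin{lem}\label{square}
Every entire function $F$ satisfies
\[
|F(0)|^4\le\max_{z\in[1,2]}|F(z)|\ \max_{|z|\le5}|F(z)|^3.
\]
\end{lem}

\begin{proof}
Let $S$ be the closed square with vertices $\pm1\pm i$ and let $G(z)=F(2z-z^2)$. The polynomial $2z-z^2$ maps $S$ into the disc $\{|z|\le5\}$, and it maps a point $1+iy$ of the right side of $S$ to $1+y^2\in[1,2]$. For $z\in\pd S$, one of the points $z$, $iz$, $-z$, $-iz$ lies on that side. The claim follows from the maximum modulus principle for $G(z)G(iz)G(-z)G(-iz)$, whose value at $0$ is $F(0)^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Fix a unit vector $\eta$ orthogonal to $\omega_0$. Given $R\ge1$ and $\zeta=(\xi,\tau)$ with $|\zeta|\le R$, put
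\[
\xi_z=\xi+(1+\delta^{-1})Rz\,\eta,\qquad F(z)=\widehat p(\xi_z,\tau),\qquad z\in\mathbb C.
\]
Since $p$ is bounded and supported in $\overline Q$, the function $F$ is entire and $|F(z)|\le Ce^{CR}$ for $|z|\le5$.

Let $z\in[1,2]$. Then $\xi_z\cdot\eta\ge R/\delta$, so $\kappa=(\xi\cdot\omega_0)/(\xi_z\cdot\eta)$ satisfies $|\kappa|\le\delta$. The unit vector $\omega=(\omega_0-\kappa\eta)/\sqrt{1+\kappa^2}$ is orthogonal to $\xi_z$, and $|\omega-\omega_0|\le|\arctan\kappa|\le\delta$. Lemma \ref{cone} therefore gives $|F(z)|\le CR^2|\ln\gamma|^{-\frac14}$.

By Lemma \ref{square}, $|\widehat p(\zeta)|=|F(0)|\le Ce^{CR}|\ln\gamma|^{-\frac1{16}}$. Inserting this in \eqref{split}, we obtain a constant $c>0$ such that
\[
\norm p_{H^{-1}(Q)}\le C\bigl(e^{cR}|\ln\gamma|^{-\frac1{16}}+R^{-1}\bigr),\qquad R\ge1.
\]
For small $\gamma$ we may take $R=\frac1{32c}\ln|\ln\gamma|$. The first term in the parentheses is then $e^{-cR}\le(cR)^{-1}$, and so $\norm p_{H^{-1}(Q)}\le C(\ln|\ln\gamma|)^{-1}$.
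\end{proof}

\begin{rem}
The data enter only through Proposition \ref{identity}. Both theorems therefore remain true when $\gamma$ is the weaker operator norm in which inputs and outputs are measured in $L^2$. Moreover, the functions $g_\pm$ on which the DtN maps are tested are explicit and do not depend on the potentials.
\end{rem}

\end{document}
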